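\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}

\title{Counting partial Hadamard matrices one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Davis's expansion for the number of \(n\times4t\) partial Hadamard matrices with \(t\ge C_0n^3\). Adding the rows one at a time replaces an oscillatory integral in dimension \(\binom n2\) by real integrals in dimension less than \(n\), each split into only two regions. The same proof gives an asymptotic formula in the wider range \(t\ge C_0n^2\log n\).
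\end{abstract}

\section{Introduction}

The Hadamard conjecture predicts that \(\{\pm1\}^m\) contains \(m\) mutually orthogonal vectors whenever \(4\) divides \(m\). A \emph{partial Hadamard matrix} records a possibly smaller family: it is an \(n\times m\) matrix of signs whose rows are mutually orthogonal. Such matrices can be constructed with many rows, and a recent preprint of Young~\cite{You} reaches \(n=m-O(m^{3/4})\). Much less is known about their number, which we denote by \(N_{n,m}\).

De~Launey and Levin~\cite{DL10} studied \(N_{n,m}\) by Fourier inversion in dimension \(d=\binom n2\). For fixed \(n\) and \(t\to\infty\) they proved that \(N_{n,4t}\sim A_{n,4t}\), where
\[
  A_{n,m}:=2^{nm+2d-n+1}(2\pi m)^{-d/2}.
\]
Their estimates allow \(n\) to grow as long as \(t\ge n^{12+\varepsilon}\). Unpublished work of Canfield, described in~\cite{Dav}, covers \(t/n^4\to\infty\). Davis then reached the cubic scale and found the first correction.

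\begin{theorem}[{Davis \cite[Theorem~1.1]{Dav}}]\label{thm:davis}
There are constants \(C_0,c>0\) such that, if \(n\) is sufficiently large and \(t\ge C_0n^3\), then
\[
  \frac{N_{n,4t}}{A_{n,4t}}
  =1-\frac{\binom n3}{8t}
  +O\!\left(\frac{n^2}{t}+\frac{n^{5/2}}{t^{3/2}}+\frac{n^6}{t^2}+e^{-cn^2}\right).
\]
\end{theorem}

The purpose of this paper is a simpler proof of Theorem~\ref{thm:davis}. The argument naturally yields the following stronger statement.

\begin{theorem}\label{thm:main}
There is a constant \(C_0>0\) such that, for all \(n\ge2\) and \(t\ge C_0n^2\log n\),
\[
  \frac{N_{n,4t}}{A_{n,4t}}
  =\exp\left(-\frac{\binom n3}{8t}-\frac{\binom n2}{16t}
  +O\!\left(\frac{n^4}{t^2}\right)\right).
\]
\end{theorem}

\noindent Theorem~\ref{thm:davis} follows by expanding the exponential. The error in Theorem~\ref{thm:main} tends to zero as \(t\to\infty\) throughout the stated range. The theorem therefore also determines the asymptotics for \(C_0n^2\log n\le t\ll n^3\), part of the range left open in~\cite{Dav}. When \(t/n^3\to\Theta\), it gives the limiting ratio \(e^{-1/(48\Theta)}\) for every \(\Theta>0\) (Corollary~\ref{cor:uniform}).

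\subsection{Proof overview}\label{sec:overview}

Write \(m=4t\). Let \(Y\) be a uniformly random \(k\times m\) sign matrix, with columns \(y_1,\dots,y_m\). Let \(H_k\) be the event that its rows are mutually orthogonal, and put
\[
  p_k:=\Prb(H_k)=2^{-km}N_{k,m},\qquad\text{so that } p_1=1.
\]
We estimate each ratio \(p_{k+1}/p_k\) and multiply the results.

\paragraph{Integral decomposition.}
A new row \(x\), uniform on \(\{\pm1\}^m\), is orthogonal to the old ones when \(Yx=0\). For fixed \(Y\), the characteristic function of \(Yx\) is
\[
  \phi_Y(\theta):=\E_x\,e^{i\theta\cdot Yx}=\prod_{j=1}^m\cos(\theta\cdot y_j),
  \qquad\theta\in\R^k.
\]
Define a box \(\Omega\) and a ball \(\Dd\subset\Omega\), called the \emph{core}, by
\[
  \Omega:=\left[-\tfrac\pi4,\tfrac{3\pi}4\right]\times\left[-\tfrac\pi4,\tfrac\pi4\right]^{k-1},
  \qquad
  \Dd:=\left\{\theta\in\R^k:\|\theta\|^2\le\tfrac1{4k}\right\}.
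\]
On \(H_k\), the probability that \(Yx=0\) is the mean of \(\phi_Y\) over \(\Omega\) (Lemma~\ref{lem:inversion}). Hence, if \(p_k>0\),
\begin{equation}\label{eq:split}
  \frac{p_{k+1}}{p_k}
  =\underbrace{\E\left[\frac1{|\Omega|}\int_{\Dd}\phi_Y(\theta)\,d\theta\,\middle|\,H_k\right]}_{\text{core}}
  +\underbrace{\E\left[\frac1{|\Omega|}\int_{\Omega\setminus\Dd}\phi_Y(\theta)\,d\theta\,\middle|\,H_k\right]}_{\text{off-core}}.
\end{equation}

\paragraph{Core.}
On \(\Dd\) all the cosines are positive, so there is no phase. Orthogonality makes the quadratic part of \(\log\phi_Y\) exactly \(-m\|\theta\|^2/2\). The quartic part has Gaussian mean \(-k^2/(4m)\) for every \(Y\), because all columns have the same length. Summing these means over \(k<n\) gives the exponent in Theorem~\ref{thm:main}.

\paragraph{Off-core.}
Here we average over \(Y\). Without the conditioning its columns are independent, and \(\E|\phi_Y(\theta)|^k\le e^{-m/40}\) by a computation with a single column. Conditioning on \(H_k\) costs a factor of at most \(1/p_k\). By induction this is at most \(m^{k^2}\), which is harmless once \(m\) is a large multiple of \(k^2\log m\).

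\subsection{Comparison with prior work}\label{sec:comparison}

\paragraph{The integral in dimension \(\binom n2\).}
The proofs of de~Launey--Levin, Canfield and Davis impose all \(d\) orthogonality conditions at once. They must then control the complex characteristic function of a quadratic form in random signs. Near the origin, Davis~\cite{Dav} expands through the fifth cumulant and uses multigraph counts, hypercontractivity and a vertex-peeling bound for the quartic term. Away from the origin, he uses the lattice described in~\cite{DL10}, a Lindeberg comparison with Gaussian quadratic forms, and a division into several further regions. In~\eqref{eq:split} only linear forms in random signs occur, and none of these steps is needed.

\paragraph{Sources of the method.}
Building the matrix row by row is the usual route to upper bounds on \(N_{n,m}\). It gives the bound \(N_{m,m}\le2^{\binom{m+1}2}\) of~\cite{DL10}, which Ferber, Jain and Zhao~\cite{FJZ} improved by anti-concentration estimates for \(Yx\). They also point out that the rarity of \(H_k\) obstructs conditioning on it once \(k\) is of order \(\sqrt m\).

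Our treatment of a single row is closest to the work of Hoberg and Rothvoss~\cite{HR} on the discrepancy of random set systems. They approximate a product of cosines by a Gaussian on a small ball and bound its expectation elsewhere using independent columns, also under the condition \(m\ge Ck^2\log k\). Related local limit theorems are due to Kuperberg, Lovett and Peled~\cite{KLP} and to Franks and Saks~\cite{FS}. The formula for \(\E W\) in Lemma~\ref{lem:column} is the identity behind \cite[Lemma~3.1]{DL10}. Estimating \(\E e^{-Q}\) from the mean and fluctuations of \(Q\) is standard in asymptotic enumeration; see Isaev and McKay~\cite{IM}.

Two observations let us apply these ideas here. Exact orthogonality makes the core integral essentially independent of \(Y\), and passing to a \(k\)-th moment lets the off-core bound survive the conditioning.

\subsection{Notation and preliminaries}\label{sec:prelim}

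We keep the notation of Section~\ref{sec:overview}; in particular \(4\) divides \(m\). Logarithms are natural, \(\|\cdot\|\) is the Euclidean norm, and all implied constants are absolute. Since \(|\Omega|=2(\pi/2)^k\), the Gaussian approximation to~\eqref{eq:split} is
\[
  a_k:=\frac1{|\Omega|}\int_{\R^k}e^{-m\|\theta\|^2/2}\,d\theta
  =2^{2k-1}(2\pi m)^{-k/2}.
\]
Note that
\begin{equation}\label{eq:scale}
  a_k\ge\tfrac12m^{-k/2}\ge m^{-k}
  \qquad\text{and}\qquad
  \prod_{k=1}^{n-1}a_k=2^{-nm}A_{n,m}.
\end{equation}

The following lemma justifies~\eqref{eq:split} and contains all the arithmetic of the problem.

\begin{lemma}[Inversion]\label{lem:inversion}
If \(Y\) is a \(k\times m\) partial Hadamard matrix, then
\[
  \Prb_x(Yx=0)=\frac1{|\Omega|}\int_\Omega\phi_Y(\theta)\,d\theta.
\]
\end{lemma}

\begin{proof}
Fix \(x\) and put \(v=Yx\). It suffices to show that \(\int_\Omega e^{i\theta\cdot v}\,d\theta=0\) when \(v\ne0\). This integral factors over the coordinates. The entry \(v_1\) is even, so if \(v_1\neq0\) the first factor, taken over an interval of length \(\pi\), vanishes.

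Otherwise \(v_1=0\) and \(v_\ell\ne0\) for some \(\ell\ge2\). Rows \(1\) and \(\ell\) agree in exactly \(2t\) places, so \(v_\ell=v_1+v_\ell\) is a sum of \(2t\) terms equal to \(\pm2\). Thus \(4\) divides \(v_\ell\), and the \(\ell\)-th factor, taken over an interval of length \(\pi/2\), vanishes.
\end{proof}

We quote one textbook inequality. It is needed only for the sharper error in Theorem~\ref{thm:main}; see the end of Section~\ref{sec:counting}.

\begin{lemma}[Gaussian Poincar\'e inequality {\cite[Theorem~3.20]{BLM}}]\label{lem:poincare}
If \(\theta\sim N(0,\sigma^2I_k)\) and \(f\) is a real polynomial, then \(\Var f(\theta)\le\sigma^2\,\E\|\nabla f(\theta)\|^2\).
\end{lemma}

\section{Core}\label{sec:core}

The core estimate holds for each partial Hadamard matrix separately.

\begin{proposition}[Core estimate]\label{prop:core}
If \(m\ge8k^2\) and \(Y\) is a \(k\times m\) partial Hadamard matrix, then
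\[
  \frac1{|\Omega|}\int_\Dd\phi_Y(\theta)\,d\theta
  =a_k\left(e^{-k^2/(4m)}+O\!\left(\frac{k^3}{m^2}\right)\right).
\]
\end{proposition}

\begin{proof}
Put
\[
  u_j=\theta\cdot y_j,\qquad
  Q=\frac1{12}\sum_{j=1}^mu_j^4,\qquad
  S=\sum_{j=1}^mu_j^6.
\]
Since \(YY^\top=mI_k\), we have \(\sum_ju_j^2=m\|\theta\|^2\). On \(\Dd\) we have \(|u_j|\le\sqrt k\,\|\theta\|\le\frac12\). For \(|u|\le\frac12\),
\[
  \log\cos u=-\frac{u^2}2-\frac{u^4}{12}-r(u),\qquad 0\le r(u)\le u^6.
\]
The function \(e^{-z}\) is \(1\)-Lipschitz on \([0,\infty)\), so
\[
  \phi_Y(\theta)=e^{-m\|\theta\|^2/2}\bigl(e^{-Q}+O(S)\bigr)\qquad(\theta\in\Dd).
\]
From now on, take expectations with respect to \(\theta\sim N(0,I_k/m)\). Integrating over \(\Dd\) and using \(0\le e^{-Q}\le1\) gives
\begin{equation}\label{eq:core}
  \frac1{a_k|\Omega|}\int_\Dd\phi_Y(\theta)\,d\theta
  =\E e^{-Q}+O\bigl(\E S+\Prb(\theta\notin\Dd)\bigr).
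\end{equation}
Each \(u_j\) has law \(N(0,k/m)\), so
\[
  \E Q=\frac{k^2}{4m},\qquad \E S=\frac{15k^3}{m^2}.
\]
The variable \(\|\theta\|^2\) has mean \(k/m\le1/(8k)\) and variance \(2k/m^2\). By Chebyshev's inequality, \(\Prb(\theta\notin\Dd)\le128k^3/m^2\).

It remains to evaluate \(\E e^{-Q}\). The second derivative of \(e^{-z}\) is bounded by \(1\) on \([0,\infty)\), so Taylor's theorem at \(\E Q\) gives
\[
  \bigl|\E e^{-Q}-e^{-\E Q}\bigr|\le\tfrac12\Var Q.
\]
Now \(\nabla Q=\frac13Y(u_1^3,\dots,u_m^3)^\top\), and \(Y\) has operator norm \(\sqrt m\). Hence \(\|\nabla Q\|^2\le mS/9\), and Lemma~\ref{lem:poincare} yields \(\Var Q\le\E S/9=O(k^3/m^2)\). Substituting into~\eqref{eq:core} completes the proof.
\end{proof}

\section{Off-core estimates}\label{sec:offcore}

We first treat one random column, with a single bound valid on all of \(\Omega\setminus\Dd\).

\begin{lemma}[One-column bound]\label{lem:column}
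If \(\xi\) is uniform on \(\{\pm1\}^k\) and \(\theta\in\Omega\setminus\Dd\), then
\[
  \E|\cos(\theta\cdot\xi)|^k\le e^{-1/40}.
\]
\end{lemma}

\begin{proof}
Put \(W=\sin^2(\theta\cdot\xi)\) and \(\rho=\min\{1,\|\theta\|^2\}\), so that \(\rho\ge1/(4k)\). We have
\[
  \prod_{\ell=1}^k\cos2\theta_\ell\le e^{-2\|\theta\|^2}.
\]
Indeed, if \(\theta_1>\pi/4\), the first factor is nonpositive and the others are nonnegative. Otherwise, apply \(0\le\cos u\le e^{-u^2/2}\), valid for \(|u|\le\pi/2\), to each factor. Therefore, by independence of the signs and concavity in \(\rho\in[0,1]\),
\[
  \E W=\frac12\Bigl(1-\prod_{\ell=1}^k\cos2\theta_\ell\Bigr)
  \ge\frac{1-e^{-2\rho}}2\ge\frac{1-e^{-2}}2\,\rho\ge\frac{2\rho}5.
\]
Also \(W^2\le\min\{1,(\theta\cdot\xi)^4\}\) and \(\E(\theta\cdot\xi)^4\le3\|\theta\|^4\), so \(\E W^2\le3\rho^2\). Finally,
\[
  |\cos(\theta\cdot\xi)|^k=(1-W)^{k/2}\le e^{-kW/2}\le e^{-W/(8\rho)}
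  \le1-\frac W{8\rho}+\frac{W^2}{128\rho^2}.
\]
The expectation of the right side is at most \(1-\frac1{20}+\frac3{128}<1-\frac1{40}\le e^{-1/40}\).
\end{proof}

Jensen's inequality transfers this bound to matrices with orthogonal rows.

\begin{proposition}[Off-core estimate]\label{prop:offcore}
If \(p_k>0\), the off-core term in~\eqref{eq:split} has absolute value at most \(p_k^{-1/k}e^{-m/(40k)}\).
\end{proposition}

\begin{proof}
Fix \(\theta\in\Omega\setminus\Dd\). Before conditioning, the columns of \(Y\) are independent copies of \(\xi\). Thus
\[
  \Bigl(\E\bigl[\,|\phi_Y(\theta)|\bigm|H_k\bigr]\Bigr)^k
  \le\E\bigl[\,|\phi_Y(\theta)|^k\bigm|H_k\bigr]
  \le\frac{\E|\phi_Y(\theta)|^k}{p_k}
  =\frac{\bigl(\E|\cos(\theta\cdot\xi)|^k\bigr)^m}{p_k}
  \le\frac{e^{-m/40}}{p_k}.
\]
Take \(k\)-th roots, integrate over \(\Omega\setminus\Dd\), and divide by \(|\Omega|\).
\end{proof}

\section{Proof of the main theorems}\label{sec:counting}

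An induction on the number of rows supplies the lower bound on \(p_k\) that Proposition~\ref{prop:offcore} requires.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(K\ge160\) be a large absolute constant. Since \(m/\log m\) increases for \(m\ge e\), the hypothesis \(m\ge4C_0n^2\log n\) with \(C_0\ge1\) gives \(m/\log m\ge4C_0n^2/(3+\log_2(4C_0))\). We may therefore choose \(C_0\) so that
\begin{equation}\label{eq:range}
  m\ge Kn^2\log m.
\end{equation}

We show by induction that \(p_k\ge m^{-k^2}\) for \(1\le k\le n\), estimating \(p_{k+1}/p_k\) along the way. The case \(k=1\) is trivial. Suppose that the bound holds for some \(k<n\). By Proposition~\ref{prop:offcore}, \eqref{eq:scale} and~\eqref{eq:range}, the off-core term divided by \(a_k\) has absolute value at most
\[
  m^{2k}e^{-m/(40k)}\le m^{2k}m^{-4k}\le m^{-2}.
\]
Together with~\eqref{eq:split} and Proposition~\ref{prop:core}, this gives
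\[
  \frac{p_{k+1}}{p_k}=a_k\left(e^{-k^2/(4m)}+O\!\left(\frac{k^3}{m^2}\right)\right),
\]
with an implied constant independent of \(K\). Since \(k^2/m\le1/K\), the factor in parentheses is at least \(\frac12\) when \(K\) is large. Hence \(p_{k+1}\ge\frac12m^{-k^2-k}\ge m^{-(k+1)^2}\), which completes the induction. Moreover,
\[
  \frac{p_{k+1}}{p_k}=a_k\exp\left(-\frac{k^2}{4m}+O\!\left(\frac{k^3}{m^2}\right)\right).
\]
Multiplying over \(1\le k<n\) and using~\eqref{eq:scale}, we obtain
\[
  \frac{N_{n,m}}{A_{n,m}}=\frac{p_n}{a_1\cdots a_{n-1}}
  =\exp\left(-\frac1{4m}\sum_{k=1}^{n-1}k^2+O\!\left(\frac{n^4}{m^2}\right)\right).
\]
This is the theorem, because \(m=4t\) and \(\sum_{k=1}^{n-1}k^2=2\binom n3+\binom n2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:davis}]
If \(t\ge C_0n^3\), then Theorem~\ref{thm:main} applies, and its exponent \(z\) satisfies \(z=O(n^3/t)=O(1)\). From \(e^z=1+z+O(z^2)\) we get
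\[
  \frac{N_{n,4t}}{A_{n,4t}}
  =1-\frac{\binom n3}{8t}-\frac{\binom n2}{16t}+O\!\left(\frac{n^6}{t^2}\right).
\]
Since \(\binom n2/(16t)=O(n^2/t)\), this implies the stated estimate for every \(n\ge2\) and every \(c>0\).
\end{proof}

\begin{corollary}[The cubic scale]\label{cor:uniform}
The ratio \(N_{n,4t}/A_{n,4t}\) tends to \(1\) as \(t/n^3\to\infty\), uniformly in \(n\ge2\). If \(n\to\infty\) and \(t/n^3\to\Theta\in(0,\infty)\), it tends to \(e^{-1/(48\Theta)}\).
\end{corollary}

\begin{proof}
In both cases Theorem~\ref{thm:main} eventually applies. Its exponent is \(O(n^3/t)\) in the first case and tends to \(-1/(48\Theta)\) in the second.
\end{proof}

For Theorem~\ref{thm:davis} alone, even Lemma~\ref{lem:poincare} can be dropped. The Cauchy--Schwarz inequality gives \(\Var Q\le\E Q^2\le\frac m{144}\sum_j\E u_j^8=O(k^4/m^2)\). With this bound the same proof yields Theorem~\ref{thm:main} with error \(O(n^5/t^2)\), which is absorbed by the term \(O(n^6/t^2)\) in Theorem~\ref{thm:davis}.

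\begin{thebibliography}{9}

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{Dav}
D.~Davis.
Counting partial Hadamard matrices in the cubic regime.
arXiv:2603.30013, 2026.

\bibitem{DL10}
W.~de~Launey and D.~A. Levin.
A Fourier-analytic approach to counting partial Hadamard matrices.
arXiv:1003.4003, 2010.

\bibitem{FJZ}
A.~Ferber, V.~Jain, and Y.~Zhao.
On the number of Hadamard matrices via anti-concentration.
arXiv:1808.07222, 2018.

\bibitem{FS}
C.~Franks and M.~Saks.
On the discrepancy of random matrices with many columns.
arXiv:1807.04318, 2018.

\bibitem{HR}
R.~Hoberg and T.~Rothvoss.
A Fourier-analytic approach for the discrepancy of random set systems.
arXiv:1806.04484, 2018.

\bibitem{IM}
M.~Isaev and B.~D. McKay.
Complex martingales and asymptotic enumeration.
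arXiv:1604.08305, 2016.

\bibitem{KLP}
G.~Kuperberg, S.~Lovett, and R.~Peled.
Probabilistic existence of regular combinatorial structures.
\emph{Geom. Funct. Anal.}, 27:919--972, 2017.

\bibitem{You}
C.~Young.
An asymptotic form of the Hadamard conjecture.
arXiv:2612.12372, 2026.

\end{thebibliography}

\end{document}
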